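\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\STL}{\texttt{STL}}
\newcommand{\Uc}[1]{\mathbin{\mathcal{U}_{#1}}}
\newcommand{\Uo}[1]{\mathbin{\mathcal{U}^{\circ}_{#1}}}
\newcommand{\Sc}[1]{\mathbin{\mathcal{S}_{#1}}}
\newcommand{\So}[1]{\mathbin{\mathcal{S}^{\circ}_{#1}}}
\newcommand{\size}[1]{\lVert #1\rVert}
\DeclareMathOperator{\med}{med}

\title{Bounding the Cost of Robust Monitoring for STL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\emph{Signal Temporal Logic (\STL)} has a quantitative semantics that maps a formula and a piecewise linear trace to a piecewise linear \emph{robustness signal}. The standard algorithm for computing this signal was given by Donz\'e, Ferr\`ere and Maler in 2013. It is linear in the trace, but the known bound on its running time, and on the size of its output, is exponential in the height of the formula. We show that exponential growth never occurs, and that the actual growth depends on an endpoint in the definition of until. Consider formulas of size $m$ and traces with $n$ samples. If the first argument of until is evaluated on a closed interval, the robustness signal has $O(nm^{4/3})$ breakpoints, and polynomially many arithmetic operations suffice to compute it. This bound cannot be lowered to $O(nm)$. If the first argument is evaluated on an open or half-open interval, the worst-case number of breakpoints is $n\cdot m^{\Theta(\log m)}$, and no polynomial-time algorithm can output the signal.
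\end{abstract}

\section{Introduction}\label{sec:intro}

Requirements for cyber-physical systems constrain both the values of physical quantities and the times at which these values occur. \emph{Signal Temporal Logic (\STL)}~\cite{MN04} expresses such requirements by applying timed modalities to numerical predicates. For example, Formula~\eqref{eq:example} says that whenever a car brakes hard, its speed stays at most $80$ until the gap to the next car reaches $10$, and that this takes at most $3$ units of time.
\begin{equation}\label{eq:example}
\square\bigl(\mathtt{brake}\ge 0.5\ \rightarrow\
(\mathtt{speed}\le 80)\Uc{[0,3]}(\mathtt{gap}\ge 10)\bigr)
\end{equation}
The \emph{robust semantics}~\cite{FP09,DM10} replaces the truth value of a formula by a real number, the margin by which the formula holds or fails. As a function of time, this number is the \emph{robustness signal}. Computing it is called \emph{robust monitoring}, and is a basic step in simulation-based testing and falsification.

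Donz\'e, Ferr\`ere and Maler~\cite{DFM13} gave the standard algorithm for linearly interpolated traces. It evaluates the formula bottom-up and spends linear time on each operator. However, an operator can create new breakpoints, so its output can be larger than its inputs by a constant factor. For a trace with $n$ samples and a formula of size $m$ and height $H$, the resulting bound is $O(nm\,C^{H})$, where $C>1$ is a constant. To our knowledge, it has not been determined whether this exponential growth can occur, or whether the robustness signal can be computed in polynomial time.

We answer both questions. The answers depend on a choice on which the literature is divided. When $\varphi\Uc{I}\psi$ is evaluated at time $t$ and $\psi$ is read at time $s$, some authors read $\varphi$ on the closed interval $[t,s]$~\cite{MN04,DM10,DFM13}. Others read it on $(t,s)$ or $[t,s)$~\cite{FP09,AH15}. We call these operators the \emph{closed} and the \emph{open} until. On continuous signals, they differ only in how they treat the case $s=t$.

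For the closed until, we prove that the robustness signal has $O(nm^{4/3})$ breakpoints (Section~\ref{sec:closed}). It follows that the algorithm of~\cite{DFM13}, with redundant samples discarded, needs $O(nm^{4/3}H)$ operations. We also show that $nm\cdot2^{\Omega(\sqrt{\log m})}$ breakpoints can occur. For the open until, we prove that the worst case is $n\cdot m^{\Theta(\log m)}$ (Section~\ref{sec:open}). The lower bound needs only a chain of until operators over affine functions. Both upper bounds allow past operators, and singleton and unbounded intervals.

The common tool is to follow the rising and the falling pieces of a signal separately (Section~\ref{sec:skeleton}). The algorithm of~\cite{DFM13} rewrites a timed until into an expression that mentions each operand twice. We show that the rising pieces of a closed until come from just one time shift of each operand, and so do its falling pieces. The open until can need two shifts of its second operand, and this accounts for the difference between the two bounds.

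\subsubsection{Related Work.}
The closest earlier result is the exponential bound of~\cite{DFM13}. It is also used in the analysis of averaged \STL~\cite{AH15}. The difficulty is absent for piecewise constant signals, because their graphs do not cross between samples.

Our proofs use several ideas from combinatorial geometry and parametric optimization. Decompositions into convex chains were used for levels of line arrangements in~\cite{AACS98}, and for parametric matroids in~\cite{Epp98}. The exponent $4/3$ comes from Dey's bound for such chains~\cite{Dey98}. For a formula without temporal operators, robustness is a bottleneck path value in a series-parallel graph, so Dey's bound on parametric spanning trees already applies to it (see~\cite{Epp21}). What is new in Section~\ref{sec:closed} is the treatment of temporal operators. The superlinear example in that section adapts the doubling idea in T\'oth's construction for $k$-sets~\cite{Toth01}. Quasi-polynomial growth is known for parametric shortest paths~\cite{Gus80,Car83}, and our upper bound for the open until uses divide and conquer in the spirit of Gusfield's~\cite{Gus80}.

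\section{Preliminaries}\label{sec:prelim}

\paragraph{Functions.}
The median of three numbers is denoted by $\med$. We apply $\min$, $\max$ and $\med$ to functions pointwise. For $f:\R\to\R$ and $\sigma\in\R$, the \emph{shift} $f^\sigma$ is $t\mapsto f(t+\sigma)$, and the \emph{reflection} of $f$ is $t\mapsto f(-t)$.

\paragraph{Signals.}
A \emph{signal} is a continuous, piecewise linear function $f:\R\to\R$ that has finitely many breakpoints and is constant near $-\infty$ and near $+\infty$. Its \emph{size} $\size f$ is its number of breakpoints. We write $f^\infty$ for the constant signal whose value is the final value of $f$. A \emph{piece} of $f$ is a maximal interval on which $f$ is affine. It is \emph{rising}, \emph{flat} or \emph{falling} according to the sign of its slope. Flat pieces are never adjacent, so to bound $\size f$ it is enough to count rising and falling pieces.

\subsection{Signal Temporal Logic}

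\begin{definition}[Syntax]
Formulas are given by the following grammar, where $x$ is an \emph{atom}, and $I$ is $[a,b]$ with $0\le a\le b$, or $[a,\infty)$ with $a\ge0$. In the latter case we put $b=\infty$.
\[
\varphi::= x\mid\neg\varphi\mid\varphi\wedge\varphi\mid
\varphi\Uc I\varphi\mid\varphi\Uo I\varphi\mid
\varphi\Sc I\varphi\mid\varphi\So I\varphi
\]
We assume that there are no double negations. The \emph{size} of a formula is its number of occurrences of atoms.
\end{definition}

A \emph{trace of length $n$}, where $n\ge2$, assigns to each atom a signal of size at most $n$. For instance, if $w$ interpolates $n$ samples linearly and $\mu$ is affine, the predicate $\mu\ge0$ is an atom with signal $\mu\circ w$. We represent $\top$ by a constant atom that exceeds all other atoms in absolute value. Disjunction, release, $\lozenge_I\varphi=\top\Uc I\varphi$ and $\square_I\varphi=\neg\lozenge_I\neg\varphi$ are then definable without duplicating subformulas.

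\begin{definition}[Robust Semantics]
For signals $f$ and $g$, and with $\inf\emptyset=\infty$, let
\begin{align*}
(f\Uc I g)(t)&=\sup_{s\in t+I}\min\Bigl(g(s),\inf_{[t,s]}f\Bigr),\\
(f\Uo I g)(t)&=\sup_{s\in t+I}\min\Bigl(g(s),\inf_{(t,s)}f\Bigr).
\end{align*}
The operators $\Sc I$ and $\So I$ are obtained from these by reflecting both operands and the result. Given a trace, the \emph{robustness signal} $\rho_\varphi$ is obtained by evaluating $\varphi$ with these operators, with $-f$ for negation, and with $\min$ for conjunction.
\end{definition}

The supremum in $(f\Uc Ig)(t)$ is attained, and we call a time $s$ that attains it a \emph{witness} for $t$. By continuity, the infima of $f$ on $[t,s]$, $[t,s)$ and $(t,s)$ agree when $s>t$. Hence using $[t,s)$ also gives $\Uo I$, and
\begin{equation}\label{eq:open}
f\Uo Ig=f\Uc Ig\ \text{ if }a>0,\qquad
f\Uo Ig=\max(g,\,f\Uc Ig)\ \text{ if }a=0.
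\end{equation}

\begin{example}\label{ex:increasing}
The same definitions apply to increasing bijections $f,g$ of $\R$ when $b$ is finite. In this case $f\Uc{[0,b]}g=\min(f,g^b)$, whereas $f\Uo{[0,b]}g=\max(g,\min(f,g^b))$. If $f$ and $g$ have inverses $X$ and $Y$, then $f\Uo{[0,b]}g$ is an increasing bijection with inverse
\[
\min(Y,\max(X,Y-b))=\med(Y-b,X,Y).
\]
\end{example}

We count arithmetic operations and comparisons at unit cost, and we use the following result about single operators.

\begin{proposition}[One Operator~\cite{DFM13}]\label{prop:dfm}
If $f$ and $g$ are signals, then so are $-f$, $\min(f,g)$ and $f\Uc Ig$. Each can be computed with $O(\size f+\size g+1)$ operations.
\end{proposition}

By~\eqref{eq:open} and reflection, the same holds for the other operators. The \emph{bottom-up algorithm} applies these procedures to all subformulas, and after each step discards the samples that are not breakpoints.

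\section{Tracing Rising and Falling Pieces}\label{sec:skeleton}

In this section, we describe where the rising and falling pieces of a robustness signal come from. The description resembles a formula over $\min$ and $\max$, except that a node may depart from its children as long as it moves in the opposite direction.

\begin{definition}[Skeleton]\label{def:skeleton}
A \emph{rising skeleton} is a finite rooted tree with a signal $f_v$ at each node $v$. Each internal node has one or two children and is a \emph{max node} or a \emph{min node}. Let $w_v$ be the maximum, respectively the minimum, of the signals of its children. We require that
\begin{enumerate}
\item $f_v\ge w_v$ at a max node and $f_v\le w_v$ at a min node, and
\item $f_v$ is non-increasing on every interval throughout which $f_v\ne w_v$.
\end{enumerate}
A \emph{falling skeleton} is defined likewise, with ``non-decreasing'' in Condition~2.
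\end{definition}

Since signals are piecewise linear, every internal node of a rising skeleton has the following property.
\begin{itemize}
\item[$(*)$] If $f_v$ has positive slope immediately to one side of a time $t$, then it coincides there with the signal of one of its children.
\end{itemize}
Shifting all signals preserves skeletons. Reflecting them exchanges rising and falling skeletons. So does negating them while exchanging min and max nodes.

We write $\min[\cdots]$ and $\max[\cdots]$ for nodes with the listed children.

\begin{lemma}[Skeletons of Operators]\label{lem:operators}
For signals $f$ and $g$, the following trees are skeletons with the indicated roots.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{root}&\text{rising}&\text{falling}\\[2pt]
\min(f,g)&\min[f,g]&\min[f,g]\\
f\Uc Ig&\min[f,\max[g^b]]&\max[\min[f^a,g^a]]\\
f\Uo Ig\ \ (a=0)&\max[g,\min[f,\max[g^b]]]&\max[g]
\end{array}
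\]
Here the node $\min[f,\max[g^b]]$ has the signal $h=f\Uc Ig$, and the nodes $\max[g^b]$ and $\min[f^a,g^a]$ have, respectively, the signals
\[
M(t)=\max_{t+I}g
\qquad\text{and}\qquad
K(t)=\min\Bigl(g(t+a),\min_{[t,t+a]}f\Bigr).
\]
\end{lemma}

\begin{proof}
The first row is immediate, and so is Condition~1 in all rows. We check Condition~2 at the four internal nodes of the second row. Throughout, $t'$ is sufficiently close to $t$.
\begin{itemize}
\item Suppose $M(t)>g^b(t)$ and $t'<t$. The maximum $M(t)$ is attained at some $s<t+b$. Then $s\in t'+I$, so $M(t')\ge M(t)$.
\item Suppose $c=h(t)<\min(f(t),M(t))$ and $t'<t$. Let $s$ be a witness for $t$. By continuity, $f\ge c$ on $[t',s]$ and $M(t')>c$. If $s\le t'+b$, then $s$ shows that $h(t')\ge c$. Otherwise, choose $s'\in t'+I$ with $g(s')>c$. Since $s'<s$, it shows that $h(t')\ge c$.
\item Suppose $c=K(t)<\min(f(t+a),g(t+a))$ and $t'>t$. Then $f\ge c$ on $[t,t'+a]$ and $g(t'+a)>c$, so $K(t')\ge c$.
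\item Suppose $h(t)>K(t)$ and $t'>t$. A witness $s$ for $t$ satisfies $s>t+a$. Then $s\in t'+I$, so $h(t')\ge h(t)$.
\end{itemize}
In the third row the root is $\max(g,h)$, which gives the rising skeleton. Where the root exceeds $g$, it equals $h$, and $h>g\ge K$. By the last item, it is non-decreasing there. This gives the falling skeleton.\qed
\end{proof}

Skeletons for the past operators are obtained by reflection. We call the skeleton of an operator \emph{read-once} if each operand occurs in at most one leaf, not counting the constant leaf $g^\infty$. The only exceptions are the rising skeleton of $\Uo{[0,b]}$ with $b<\infty$, and its reflection. In particular, every operator has a read-once skeleton in at least one direction. This is enough to bound how often a robustness signal changes direction.

\begin{lemma}[Monotone Intervals]\label{lem:monotone}
For a formula $\varphi$ of size $m$ and a trace of length $n$, the line can be divided into $O(nm)$ intervals on each of which $\rho_\varphi$ is monotone.
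\end{lemma}

\begin{proof}
A \emph{peak} is the right end of a rising piece such that the next non-flat piece is falling. A \emph{valley} is the left end of a rising piece such that the previous non-flat piece is falling. Peaks and valleys alternate. Let $p(f)$ be the larger of their two numbers. It is invariant under shifts, negation and reflection.

Let $t$ be a peak of a max node in a rising skeleton. By $(*)$, some child agrees with the node just before $t$. After $t$, this child is bounded above by the node, so $t$ is also a peak of the child. Symmetrically, a valley of a min node is a valley of some child. Thus $p$ at a node is at most one more than the sum of $p$ over its children. By reflection, this also holds in falling skeletons.

Every binary operator has a read-once skeleton with at most two internal nodes. So its result $h$ satisfies $p(h)\le p(f)+p(g)+2$. By induction, $p(\rho_\varphi)\le nm+2m$.\qed
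\end{proof}

\section{Monitoring with the Closed Until}\label{sec:closed}

Call a formula \emph{tame} if it contains no operator $\Uo{[0,b]}$ or $\So{[0,b]}$ with $b<\infty$. All formulas in the syntax of~\cite{DFM13} are tame.

\begin{theorem}[Closed Until]\label{thm:closed}
For every tame formula $\varphi$ of size $m$ and every trace of length $n$, we have $\size{\rho_\varphi}=O(nm^{4/3})$.
\end{theorem}

Before proving the theorem, we record its consequence for monitoring.

\begin{corollary}\label{cor:closed}
On a tame formula of size $m$ and height $H\ge1$, and a trace of length $n$, the bottom-up algorithm uses $O(nm^{4/3}H)$ operations.
\end{corollary}

\begin{proof}
The subformulas at any one depth have total size at most $m$. By Theorem~\ref{thm:closed}, their robustness signals have total size $O(nm^{4/3})$. Now apply Proposition~\ref{prop:dfm}.\qed
\end{proof}

The dependence on $m$ cannot be made linear, even up to polylogarithmic factors. The following proposition is proved in the appendix.

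\begin{proposition}[Superlinear Growth]\label{prop:superlinear}
For infinitely many $m$ and every $n\ge2$, there are a formula $\varphi$ of size $m$ without temporal operators and a trace of length $n$ such that $\size{\rho_\varphi}\ge nm\cdot2^{\Omega(\sqrt{\log m})}$.
\end{proposition}

To prove Theorem~\ref{thm:closed}, we arrange the rising pieces of the shifted atoms into a small number of convex and concave chains. We then apply the following form of Dey's bound, whose proof we recall in the appendix. A \emph{convex chain} is the graph of a convex piecewise linear function on a compact interval.

\begin{lemma}[Convex Chains~\cite{Dey98}]\label{lem:chains}
Take at most $k$ lines, no three of which are concurrent. Take at most $k$ convex chains in their union, no two of which share a part of positive length. Then the chains have $O(k^{4/3})$ breakpoints in total.
\end{lemma}

\subsubsection{Building a Skeleton for $\varphi$.}
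All operators of a tame formula have read-once skeletons in both directions. We substitute these into one another, changing direction at each negation. This gives a rising and a falling skeleton with root $\rho_\varphi$. Apart from constants, their leaves have the form $\pm x^\sigma$, with at most one leaf for each occurrence of an atom $x$. The signs and shifts depend only on $\varphi$.

We will bound the number of rising pieces of $\rho_\varphi$ using the rising skeleton. The same argument for $-\rho_\varphi$ bounds the falling pieces. A \emph{segment} is the graph of a leaf on one of its rising pieces. There are $N\le nm$ segments. We may assume the following.
\begin{itemize}
\item[(G)] Distinct segments lie on distinct lines, no three of these lines are concurrent, and no endpoint of a segment is interior to another segment.
\end{itemize}
Indeed, give each occurrence of an atom its own copy of its signal, and perturb the values at the breakpoints. Each way in which (G) can fail imposes a non-trivial polynomial equation on these values. So arbitrarily small perturbations achieve (G), for $\rho_\varphi$ and $-\rho_\varphi$ simultaneously. All operators are $1$-Lipschitz in the supremum norm, so $\rho_\varphi$ changes arbitrarily little. Finally, a signal sufficiently close to $\rho_\varphi$ has a breakpoint near each breakpoint of $\rho_\varphi$. Hence the perturbation does not decrease $\size{\rho_\varphi}$.

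\subsubsection{Coloring the Segments.}
A \emph{germ} at a point $z$ is an arbitrarily short part of a segment, immediately to the left or to the right of $z$. A node $v$ \emph{carries} a germ if the leaf of the germ is in the subtree of $v$, and all signals on the path from that leaf to $v$ agree with the germ. Repeated use of $(*)$ gives the following.
\begin{itemize}
\item[$(**)$] If the graph of $f_v$ passes through $z$ and has positive slope on one side of $z$, then $v$ carries a germ on that side of $z$.
\end{itemize}

\begin{definition}[Colors and Bounces]
A germ carried by the root has \emph{color} $0$. For any other germ, consider the lowest ancestor of its leaf that does not carry it. The color is $-1$ if this is a max node, and $+1$ if it is a min node. A \emph{bounce} is an interior point of a segment at which the right germ of that segment has a smaller color than its left germ.
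\end{definition}

The color changes only finitely often along a segment. The next lemma shows that a decrease in color can always be avoided by switching to another segment.

\begin{lemma}[Bounces]\label{lem:bounce}
Every bounce $z$ is a crossing of two segments. The four germs at $z$ have the following properties.
\begin{enumerate}
\item The color does not decrease from the upper left germ to the upper right germ, nor from the lower left germ to the lower right germ.
\item Both upper germs have color $+1$, or both lower germs have color $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a general observation. Suppose a node $u$ carries a left germ $\lambda$ and a right germ $\lambda'$ at $z$, possibly of different segments, and that $\lambda'$ has the smaller color. Let $v$ be the lowest ancestor of $u$ that does not carry both germs. Since the colors differ, $v$ exists and carries exactly one of them. In particular, the graph of $f_v$ passes through $z$. There are two cases.
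\begin{itemize}
\item[(a)] The node $v$ does not carry $\lambda$. The color of $\lambda$ is not $-1$, so $v$ is a min node. Thus $f_v$ lies strictly below $\lambda$ on the left of $z$, and has positive slope there. By $(*)$, it agrees there with a child $u'$, which cannot be the child on the path from $u$. On the right of $z$ we have $f_{u'}\ge f_v$, and $f_v$ agrees with $\lambda'$. So $f_{u'}$ has positive slope there too.
\item[(b)] The node $v$ does not carry $\lambda'$. Symmetrically, $v$ is a max node. On the right of $z$, it lies strictly above $\lambda'$ and agrees with a child $u'$ off the path from $u$. On the left of $z$ we have $f_{u'}\le f_v$, and $f_v$ agrees with $\lambda$. So $f_{u'}$ has positive slope on both sides.
\end{itemize}
In both cases, by $(**)$, the node $u'$ carries a germ on each side of $z$. The leaves of these germs are outside the subtree of $u$.

Now let the color of a segment $e$ decrease at $z$, and apply the observation to the leaf of $e$. By (G), at most one other segment contains $z$, and it has $z$ in its interior. So there is exactly one such segment $e'$, and $u'$ carries both of its germs.

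In case (a), $v$ carries the left germ of $e'$ and the right germ of $e$, and these are the two lower germs. The upper germs are carried by children of $v$ but not by $v$, so both have color $+1$. If the color decreased along the lower germs, the observation applied to $v$ would give a third segment through $z$, contradicting (G). In case (b), the same reasoning shows that both lower germs have color $-1$ and that the color does not decrease along the upper germs.\qed
\end{proof}

\subsubsection{Constructing the Chains.}
Start at the left endpoint of a segment and walk to the right. Switch to the other segment at every bounce, and stop at the right endpoint of the current segment. We call the resulting path a \emph{thread}. The $N$ threads cover the segments, and no two share a part of positive length.

At a bounce, one thread follows the upper germs and one follows the lower germs. By Lemma~\ref{lem:bounce}, the color never decreases along a thread. So each thread changes color at most twice. Call a point \emph{special} if it is an endpoint of a segment, or if some thread changes color there. There are at most $4N$ special points.

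Consider a bounce that is not special. Each of its two threads keeps its color, and these two colors differ, since the color of a segment decreases there. By Lemma~\ref{lem:bounce}, the upper thread has color $+1$ or the lower thread has color $-1$. It follows that the lower thread does not have color $+1$, and the upper thread does not have color $-1$. The upper thread turns convexly and the lower thread turns concavely.

Now cut the threads at all special points. By the preceding paragraph, the parts of color $+1$ are convex chains and the parts of color $-1$ are concave chains. Every bounce that is not special is a breakpoint of one of them.

\subsubsection{Counting the Pieces.}
Order the special points by time, and draw a vertical line through every $m$-th one. This gives $O(N/m+1)=O(n)$ open slabs, each with fewer than $m$ special points. A vertical line meets each leaf once, so it contains at most $m$ bounces.

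Within a slab, every segment and every chain either enters through the left boundary or starts at a special point. At most $m$ of each enter through the boundary, and at most two of each start at any one point. So the slab meets $O(m)$ segments and $O(m)$ chains. We apply Lemma~\ref{lem:chains} to the convex chains in the slab, and to the negations of the concave ones. This shows that the slab contains $O(m^{4/3})$ bounces. Hence there are $O(nm^{4/3})$ bounces in total.

Finally, let $z$ be the point at which a rising piece of $\rho_\varphi$ ends. By $(**)$, the root carries the left germ at $z$ of some segment $e$, so this germ has color $0$. If $z$ is interior to $e$, the root does not agree with the right germ of $e$, so that germ has a different color. Therefore $z$ is special or a bounce. Thus $\rho_\varphi$ has $O(nm^{4/3})$ rising pieces, which proves Theorem~\ref{thm:closed}.\qed

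\section{Monitoring with the Open Until}\label{sec:open}

We now drop the assumption that formulas are tame. The growth is still subexponential, but it is no longer polynomial.

\begin{theorem}[Open Until]\label{thm:open}
Let $n\ge2$.
\begin{enumerate}
\item For every $d\ge1$, there are a formula
\[
\varphi=x_k\Uo{[0,b_k]}\bigl(\cdots\bigl(x_2\Uo{[0,b_2]}(x_1\Uo{[0,b_1]}x_0)\bigr)\cdots\bigr)
\]
of size at most $4^d$ and a trace of length $n$ with $\size{\rho_\varphi}\ge\lfloor n/2\rfloor(2^{d^2}-1)$.
\item For every formula $\varphi$ of size $m$ and every trace of length $n$, we have $\size{\rho_\varphi}\le n\cdot m^{O(\log m)}$.
\end{enumerate}
\end{theorem}

Taking $d=\lfloor\log_4m\rfloor$ shows that the worst case over formulas of size at most $m$ is $n\cdot m^{\Theta(\log m)}$. For $n=2$, all numbers in our construction are rationals with $O(d^2)$ bits. So the output is also superpolynomial in the binary length of the input. Together with Proposition~\ref{prop:dfm}, this gives the following.

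\begin{corollary}
On arbitrary formulas, the bottom-up algorithm uses $n\cdot m^{O(\log m)}$ operations. No polynomial-time algorithm lists the breakpoints of $\rho_\varphi$, even for traces of length $2$.
\end{corollary}

We prove the first part of the theorem in Section~\ref{sec:lower}, and the second in Sections~\ref{sec:clamp} and~\ref{sec:arcs}. As Example~\ref{ex:increasing} suggests, both proofs work with inverses. They view the time at which a signal reaches a level $c$ as a function of $c$.

\subsection{Formulas with Large Robustness Signals}\label{sec:lower}

A \emph{move} is a map of the plane of the form
\[
(c,y)\mapsto\bigl(c,\ \med(y,\,p(c),\,y+\delta)\bigr),
\]
where $p$ is affine and $\delta\ne0$. The median commutes with monotone maps. So conjugating a move by $(c,y)\mapsto(c,\alpha c+\beta y)$, with $\beta\ne0$, gives a move. The next lemma shows that few moves can translate many small squares by pairwise different amounts.

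\begin{lemma}[Shearing]\label{lem:shear}
Let $L\ge2$ and $j\ge0$ be integers, and let $r_j=(6L)^{-j}$. There are a set $C_j$ of $L^j$ reals and a composition $\Phi_j$ of $(2^j-1)(L-1)$ moves such that
\[
\Phi_j(c,y)=(c,y+\gamma)\quad\text{whenever }\gamma\in C_j,\ |c-\gamma|\le r_j\text{ and }|y|\le r_j.
\]
\end{lemma}

\begin{proof}
Let $C_0=\{0\}$, and let $\Phi_0$ be the identity. Given $C_j$ and $\Phi_j$, put $\epsilon=r_j/L=6r_{j+1}$ and
\[
C_{j+1}=\{\gamma+l\epsilon\mid\gamma\in C_j,\ l=0,\dots,L-1\}.
\]
The intervals $[\gamma-r_j,\gamma+r_j]$ are pairwise disjoint, because $\Phi_j$ adds different amounts over them. So $C_{j+1}$ has $L^{j+1}$ elements.

Let $A$ and $B$ be the conjugates of $\Phi_j$ by $(c,y)\mapsto(c,2y)$ and by $(c,y)\mapsto(c,2c-y)$, respectively. Call $2c-y$ the \emph{depth} of the point $(c,y)$. When $\gamma\in C_j$ and $|c-\gamma|\le r_j$, these maps act as follows.
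\begin{itemize}
\item $A$ adds $2\gamma$ to $y$ if $|y|\le2r_j$.
\item $B$ subtracts $\gamma$ from $y$ if the depth has absolute value at most $r_j$.
\end{itemize}
For $1\le i<L$, let $\mu_i$ be the move with $p(c)=2c-(i-\frac12)\epsilon$ and $\delta=\epsilon$. It adds $\epsilon$ to $y$ at depth at least $(i+\frac12)\epsilon$, and does nothing at depth at most $(i-\frac12)\epsilon$. Define
\[
\Phi_{j+1}=B\circ\mu_{L-1}\circ\cdots\circ\mu_1\circ A.
\]
It consists of $2(2^j-1)(L-1)+L-1=(2^{j+1}-1)(L-1)$ moves.

Suppose that $|c-\gamma-l\epsilon|\le\epsilon/6$ and $|y|\le\epsilon/6$. Then $|c-\gamma|\le r_j$, so $A$ adds $2\gamma$. The depth becomes $2l\epsilon+\eta$, where $|\eta|\le\epsilon/2$. By induction on $i\le l$, the depth before $\mu_i$ is $(2l-i+1)\epsilon+\eta\ge(i+\frac12)\epsilon$, so $\mu_i$ adds $\epsilon$. For $i>l$, the depth is $l\epsilon+\eta\le(i-\frac12)\epsilon$, so $\mu_i$ does nothing. Since $|l\epsilon+\eta|\le r_j$, the map $B$ then subtracts $\gamma$. The total amount added is $\gamma+l\epsilon$, as required.\qed
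\end{proof}

\subsubsection{Constructing the Formula.}
Take $L=2^d$ and $j=d$. Then $C_d$ has $2^{d^2}$ elements, and $\Phi_d$ consists of $k=(2^d-1)^2<4^d$ moves. Let $(p_i,\delta_i)$ be the parameters of the $i$-th move applied. Define
\[
y_0(c)=0,\qquad y_i=\med(y_{i-1},\,p_i,\,y_{i-1}+\delta_i).
\]
By Lemma~\ref{lem:shear}, $y_k$ has the constant value $\gamma$ near each $\gamma\in C_d$.

Put $b_i=|\delta_i|$ and $s_i=\sum_{l=1}^{i}\max(\delta_l,0)$. For an integer $\Lambda>0$, let
\[
Y_i(c)=y_i(c)+\Lambda c-s_i,\qquad X_i(c)=p_i(c)+\Lambda c-s_i .
\]
For either sign of $\delta_i$, we have $Y_i=\med(Y_{i-1}-b_i,\,X_i,\,Y_{i-1})$. Choose $\Lambda$ so that every $X_i$ has positive slope. Let $x_0$ be the inverse of $Y_0$, and for $i\ge1$ let $x_i$ be the inverse of $X_i$. These are increasing affine functions.

By Example~\ref{ex:increasing}, the robustness of $\varphi$ over these functions is the inverse of $Y_k$. It therefore has a piece on each of the $2^{d^2}$ distinct lines $t=\Lambda c+\gamma-s_k$, for $\gamma\in C_d$.

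\subsubsection{Constructing the Trace.}
The robustness at time $t$ depends only on the atoms on $[t,t+\sum_ib_i]$. So we can restrict the atoms to a large compact interval and still have $2^{d^2}-1$ breakpoints inside it. Repeat this restriction $\lfloor n/2\rfloor$ times on disjoint intervals, interpolate linearly between the copies, and extend by constants. This is a trace of length $n$, and it proves the first part of Theorem~\ref{thm:open}.

The slopes of the $p_i$ are integers, their constant terms and the $\delta_i$ are integer multiples of $r_d$, and all these numbers have absolute value $2^{O(d)}$. Also $C_d\subseteq[0,2]$. Hence $\Lambda$ and the ends of the interval can be integers of absolute value $2^{O(d)}$. This gives the bound of $O(d^2)$ bits claimed above.

\subsection{Clamp Terms}\label{sec:clamp}

For the upper bound, we first study expressions built from the operation in Example~\ref{ex:increasing}.

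\begin{definition}[Clamp Terms]
A \emph{clamp term} is a \emph{leaf}, which is an affine function of $c$, or a \emph{gate} $\med(Y+\alpha,X,Y+\beta)$, where $\alpha\le\beta$ are constants and the two \emph{inputs} $X$ and $Y$ are clamp terms. Its \emph{size} is its number of leaves, where each input of a gate is counted once. The \emph{state} of a gate at $c$ is the pair of signs of $X-Y-\alpha$ and $X-Y-\beta$.
\end{definition}

Adding a constant to a clamp term, negating it, or replacing $c$ by $-c$ gives a clamp term of the same size. On a bounded interval, $\min(X,Y)$ and $\max(X,Y)$ are gates, with one of $\alpha,\beta$ equal to zero and the other large in absolute value.

Let $P(m)$ be the least number with the following property. For every clamp term of size at most $m$, finitely many points cut $\R$ into at most $P(m)$ open intervals on which all gates have constant states. On such an interval all subterms are affine.

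\begin{lemma}[Clamp Terms]\label{lem:clamp}
$P(m)\le m^{O(\log m)}$.
\end{lemma}

\begin{proof}
Since $P(1)=1$, it suffices to prove $P(m)\le4m^2P(\lfloor2m/3\rfloor)$ for $m\ge2$. Take a term of size $m$. By descending into larger inputs, we find a subterm $Z$ whose size is in $(m/3,2m/3]$. Number the gates on the path from $Z$ to the root by $1,\dots,k$, where $k<m$. Let $W_i$ be the input of gate $i$ that is off this path.

Replace $Z$ by a real variable $z$. Let $v_i(c,z)$ be the output of gate $i$, and let $v_0=z$. Each $v_i$ is continuous, and non-decreasing in $z$. The state of gate $i$ records how $v_{i-1}$ compares with two \emph{thresholds} of the form $W_i+\text{const}$. Depending on the state, its output is $v_{i-1}+\text{const}$ or one of at most two \emph{pinned outputs} of the form $W_i+\text{const}$. When $v_{i-1}$ equals a threshold, the output is a pinned one. These statements hold whether $W_i$ is the input $X$ or the input $Y$.

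A \emph{truncation} is a term obtained by replacing the subterm at some gate $i$ by one of its pinned outputs. There are at most $2k$ truncations, each of size less than $2m/3$. Cut $\R$ into at most $(2k+1)P(\lfloor2m/3\rfloor)$ open intervals on which all gates of $Z$ and of all truncations have constant states. Fix one such interval $J$. On $J$, the term $Z$ and all thresholds are affine.

We claim that for each $i$, at most $2i$ pairwise disjoint graphs of affine functions of $c$ divide $J\times\R$ into \emph{cells}, namely these graphs and the open strips that remain, such that
\begin{itemize}
\item gates $1,\dots,i$ have constant states on each cell, and
\item each graph is a \emph{pinned cell}, meaning that one of these gates is in a state with a pinned output there.
\end{itemize}
This is trivial for $i=0$. Assume it for $i$. On a pinned cell, gate $i+1$ has the same inputs as in one fixed truncation, so its state is constant.

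On a strip that is not pinned, $v_i=z+\kappa$ for a constant $\kappa$. By continuity, this also holds on the graphs that bound the strip. Let $\theta$ be a threshold of gate $i+1$. The bounding graphs are pinned, so $v_i-\theta$ has a constant sign on each of them. Hence the graph $z=\theta(c)-\kappa$ lies inside the strip for all $c\in J$ or for none. Since $v_i$ is non-decreasing in $z$, the first case occurs in at most one strip for each threshold. We add these at most two graphs. They are pinned, and they are disjoint unless they coincide. This proves the claim.

The graph of $Z$ over $J$ meets each of the at most $2k$ graphs in at most one point, unless it coincides with it. So $J$ can be cut into at most $2k+1$ intervals on which all gates of the original term have constant states. The recurrence follows, since $(2k+1)^2\le4m^2$.\qed
\end{proof}

\subsection{From Formulas to Clamp Terms}\label{sec:arcs}

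Robustness signals are not monotone in general, so they have no inverses. We show that they can be divided into few parts whose inverses are clamp terms.

\begin{definition}[Arcs]
A \emph{rising arc of order $k$} of a signal $f$ is a compact interval on which $f$ is strictly increasing, with an inverse that agrees with a clamp term of size at most $k$. Let $A_k(f)$ be the least number of such arcs, with disjoint interiors, that cover the rising pieces of $f$. \emph{Falling arcs} are defined likewise.
\end{definition}

\begin{lemma}[Arcs]\label{lem:arcs}
Let $h$ be obtained from signals $f$ and $g$ by one binary operator of the logic. Suppose that the line can be divided into $R$ intervals on which $f$ is monotone, and also into $R$ intervals on which $g$ is monotone. Then
\[
A_{k+l}(h)\le A_k(f)+A_l(g)+O(R).
\]
The same inequality holds for falling arcs.
\end{lemma}

\begin{proof}
Reflection exchanges rising and falling arcs, so it is enough to consider rising arcs. Take the rising skeleton of the operator. It is read-once, or we are in the \emph{exceptional case} $h=f\Uo{[0,b]}g$ with $b<\infty$. Fix optimal families of arcs for $f$ and $g$.

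\smallskip\noindent\emph{Dividing time.}
We divide the line into $O(R)$ closed \emph{windows} and label the nodes of the skeleton in each window. A \emph{passive} node must be non-increasing on the window. An \emph{active} node must be non-decreasing. If it is internal, it must also equal one active child, or the minimum or maximum of two active children, according to its type.

Start with $O(R)$ windows on which all leaves are monotone, and label constant leaves passive. Then treat the internal nodes $v$ from the bottom up. If $v$ has one active and one passive child, their difference is monotone, so after one cut $w_v$ equals a single child on each part. Now $w_v$ is non-increasing, or it is formed from active children only.

In the first case $f_v$ is non-increasing, by Condition~2 of Definition~\ref{def:skeleton}. In the second case, consider $|f_v-w_v|$ on the intervals where it is positive. It is non-decreasing there at a min node, and non-increasing there at a max node. So one more cut separates a part where $f_v=w_v$, on which $v$ is active, from a part on which $v$ is passive. The skeleton has at most three internal nodes, so the number of windows remains $O(R)$.

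Discard the windows in which the root is passive. Since $h$ is constant near $\pm\infty$, we may take the remaining windows to be compact. On each such window $T$, the signal $h$ is a min/max expression in some active leaves, which we call \emph{used} in $T$. In the exceptional case,
\begin{equation}\label{eq:used}
\text{if $g^b$ is used in $T$, then }\ g(t+b)=\max_{[t,t+b]}g\ \text{ for all }t\in T.
\end{equation}

\smallskip\noindent\emph{Dividing levels.}
Fix a window $T=[t_0,t_1]$. A used leaf is a shift of $f$ or $g$, and inherits its arcs. For each used leaf, \emph{mark} its values at $t_0$, at $t_1$, and at the left ends of its arcs in $(t_0,t_1)$. The marks cut the interior of $h(T)$ into open intervals, which we call \emph{bands}. We show that each band $B$ gives one arc of $h$ of order $k+l$.

On $T$, a used leaf stays above $B$, stays below $B$, or takes all values in $B$. In the last case it takes them on a single arc, since otherwise an arc would start at a level in $B$. For $c\in B$, the time at which the leaf reaches $c$ is then a clamp term, of size at most $k$ for $f$ and at most $l$ for $g$. In the first two cases we regard this time as $-\infty$ and $+\infty$, respectively.

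It follows that $h$ increases strictly through $B$. The time at which it reaches $c$ is obtained from its expression by exchanging $\min$ and $\max$ and substituting these times. If the skeleton is read-once, removing the infinite entries leaves a clamp term of size at most $k+l$.

The same is true in the exceptional case, unless $g$ and $g^b$ are both used and both take all values in $B$ on $T$. Suppose they do. If $t_1<t_0+b$, then~\eqref{eq:used} gives $g(t_1)\le g^b(t_0)$, so their ranges cannot both contain $B$. Hence $t_1\ge t_0+b$, and $g$ is non-decreasing on the whole interval $[t_0,t_1+b]$. Therefore, if $g$ reaches $c\in B$ at time $Y(c)$, then $g^b$ reaches it at time $Y(c)-b$. If $f$ contributes a finite time $X$, the time for $h$ is $\min(Y,\max(X,Y-b))=\med(Y-b,X,Y)$. Otherwise it is $Y$ or $Y-b$. Each of these is a clamp term of size at most $k+l$.

\smallskip\noindent\emph{Counting the bands.}
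The arcs just constructed have disjoint interiors and cover the rising pieces of $h$. Say that a window $T$ \emph{charges} the left end $s$ of an arc of $f$ or $g$ if $s$ produces a mark in the interior of $h(T)$. The number of bands of $T$ is at most $O(1)$ plus the number of left ends that it charges. It remains to show that each left end is charged by at most one window.

For a leaf with shift $\sigma$, the time $s-\sigma$ is interior to at most one window. So we need only consider the exceptional case, with $s-b$ interior to a window $T$ that uses $g^b$, and $s$ interior to a later window $T'$ that uses $g$. Suppose that both charge $s$, and put $c=g(s)$. Let $t$ be the right end of $T$ and $t'$ the left end of $T'$. Then
\[
s-b<t\le t'<s\qquad\text{and}\qquad h(t)>c>h(t').
\]
By~\eqref{eq:used}, $g\le c$ on $[s-b,s]$. Since $h(t)>c$, there is therefore a time $r\in(s,t+b]$ with $g(r)>c$ and $f>c$ on $[t,r]$. But $r\in[t',t'+b]$, so $h(t')>c$, which is a contradiction.\qed
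\end{proof}

\subsubsection{Completing the Upper Bound.}
Let $\varphi$ have size $m$. We cover the robustness signal of each subformula by arcs whose order is the size of that subformula. An atom needs at most $n$ arcs in each direction. Negation exchanges the two directions. By Lemmas~\ref{lem:monotone} and~\ref{lem:arcs}, each of the $m-1$ binary operators adds $O(nm)$ arcs. So $O(nm^2)$ arcs of order $m$ cover all rising and falling pieces of $\rho_\varphi$. On each arc, $\rho_\varphi$ has at most $P(m)$ affine pieces. By Lemma~\ref{lem:clamp}, $\size{\rho_\varphi}\le n\cdot m^{O(\log m)}$. This completes the proof of Theorem~\ref{thm:open}.\qed

\section{Conclusion}\label{sec:conclusion}

We showed that robustness signals of \STL\ formulas over piecewise linear traces never grow exponentially with the formula. With the closed until they have $O(nm^{4/3})$ breakpoints, and bottom-up monitoring needs polynomially many operations. With the open until their worst-case size is $n\cdot m^{\Theta(\log m)}$. We have not determined the exact growth for the closed until: our lower bound is $nm\cdot2^{\Omega(\sqrt{\log m})}$, and the gap to the upper bound remains even for formulas without temporal operators.

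\appendix
\section{Proofs}

This appendix contains the two proofs postponed from Section~\ref{sec:closed}. The first is Dey's argument~\cite{Dey98}, written for chains with arbitrary endpoints.

\subsubsection{Proof of Lemma~\ref{lem:chains}.}
Represent the line $y=\alpha t+\beta$ by the point $(\alpha,\beta)$. For each breakpoint of a chain, join the points of its two lines by a straight edge. A convex chain that turns at a crossing uses both upper half-lines there, so at most one chain turns at each crossing. We thus obtain a simple graph with at most $k$ vertices and one edge per breakpoint. No edge passes through a third vertex, since no three lines are concurrent.

Suppose two edges cross. The crossing represents a line that passes through two breakpoints, with a slope strictly between the two slopes at each. This line touches each of the two corresponding chains $F$ and $G$ at one point, and otherwise lies strictly below them. In particular, $F\ne G$. We call the line a \emph{common tangent} of $F$ and $G$, and the open time interval between its two touching points its \emph{span}. The two chains and the tangent determine the two edges.

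Distinct common tangents $\ell,\ell'$ of $F$ and $G$ have disjoint spans. Indeed, the non-zero affine function $\ell-\ell'$ is non-negative at both touching times of $\ell$, and non-positive at both touching times of $\ell'$. So at most four spans contain an endpoint of the domain of $F$ or $G$.

Both chains are defined on the closure of any other span, and $F-G$ has opposite signs at its ends. So the span contains a meeting point that is interior to both chains. Since the chains do not overlap, this point is a crossing of two of the lines, and it is interior to no third chain. Summing over all pairs of chains, at most $4\binom k2+\binom k2$ pairs of edges cross.

By the crossing lemma~\cite{ACNS82,Lei83}, a drawing of a simple graph with at most $k$ vertices and $E\ge4k$ edges has at least $E^3/(64k^2)$ crossing pairs of edges. Hence $E=O(k^{4/3})$.\qed

\subsubsection{Proof of Proposition~\ref{prop:superlinear}.}
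Consider a term $F$ built with $\min$ and $\max$ from affine functions of $t$, its \emph{leaves}. A \emph{corner} is a time at which two leaves $p,q$ with different slopes cross, such that $F=\max(p,q)$ on a neighborhood of that time. We also require that this identity survives, on the same neighborhood, when sufficiently small constants are added to the leaves.

We construct terms $F_i$ with $m_i$ leaves and $V_i$ marked corners. Each leaf has a sign, and the two leaves of a marked corner have opposite signs. We start with $F_0=\max(t,-t)$, so that $m_0=2$ and $V_0=1$.

Given $F_i$, choose pairwise disjoint compact intervals $J_\tau$ around its marked corners $\tau$, within the neighborhoods above. Let $r=3\cdot2^i$, and let $\epsilon>0$ be small. For $j=0,\dots,r-1$, form a copy of $F_i$ by adding $j\epsilon$ to the positive leaves and $-j\epsilon$ to the negative ones. Let $G$ be the minimum of these copies. If $p$ and $q$ are the positive and the negative leaf at $\tau$, then
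\[
G=\frac{p+q}2+\min_{0\le j<r}\Bigl|\frac{p-q}2+j\epsilon\Bigr|\qquad\text{on }J_\tau .
\]
So the line $\ell_\tau=(p+q)/2+\epsilon/4$ crosses $G$ at $2r$ interior points of $J_\tau$.

Let $E_\tau$ be the minimum of $\ell_\tau$ and two steep lines, chosen so that $E_\tau=\ell_\tau$ on $J_\tau$ and $E_\tau<G$ on all other intervals $J_{\tau'}$. Put $F_{i+1}=\max(G,\max_\tau E_\tau)$. At each of the $2r$ crossings, the minimum over $j$ is attained only once, and the quantity inside the absolute value is not zero. The steep lines of $E_\tau$ lie strictly above the crossing, and the other terms $E_{\tau'}$ lie strictly below it. So each crossing is a corner of $F_{i+1}$, formed by $\ell_\tau$ and a leaf of $G$. Mark these corners, give the lines $\ell_\tau$ a positive sign, and give all other leaves a negative sign.

We have $m_{i+1}=rm_i+3V_i$ and $V_{i+1}=2rV_i$. By induction,
\[
V_i=6^i\,2^{i(i-1)/2}\qquad\text{and}\qquad m_i=\frac{i+2}{2^i}\,V_i .
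\]
Thus $\log m_i=\Theta(i^2)$ and $V_i=m_i\cdot2^{\Omega(\sqrt{\log m_i})}$.

Finally, read $F_i$ as a formula with one atom per leaf. Restrict the leaves to a compact interval whose interior contains all marked corners. Repeat this restriction $\lfloor n/2\rfloor$ times on disjoint intervals, interpolate linearly between the copies, and extend by constants. The robustness signal on this trace has at least $\lfloor n/2\rfloor V_i$ breakpoints.\qed

\end{document}
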